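\documentclass[a4paper,oneside,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Spin}{\operatorname{Spin}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\rank}{\operatorname{rank}}

\title[Exotic Dehn twists via the projective plane]{Exotic Dehn twists on sums of 4-manifolds via the projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

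\begin{document}

\begin{abstract}
Konno recently proved that the Dehn twist along the neck of $X_1\#X_2$ is exotic whenever each $X_i$ is simply-connected and spin, has signature $16$ mod $32$, and has a mod $2$ basic class of formal dimension zero that is divisible by $8$.
We give a short proof, which uses no framing of the families Dirac index.
The connected sums of $X_1$ and $X_2$ form a family over $\RP^2\subset\SO(4)$, and an isotopy from the twist to the identity would extend this family over a complex homotopy equivalent to $S^2$.
The first Chern number of its Dirac index would be $0$ mod $4$ by the index theorem, and $2$ mod $4$ by Bauer's gluing theorem.
We also recover Konno's criteria for boundary Dehn twists and for Dehn twists with square roots.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Summary}
A self-diffeomorphism of a manifold is \emph{exotic} if it lies in the identity component of the homeomorphism group but not in that of the diffeomorphism group.
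In dimension four, natural candidates are the \emph{Dehn twists} along 3-spheres.
Such a twist is supported in an embedded $S^3\times[0,1]$, where it rotates the slices by a loop generating $\pi_1(\SO(4))$.

The purpose of this paper is to give a simpler proof of the main theorem of Konno~\cite{Kon26}, which detects the Dehn twist along the neck of a connected sum (Theorem~\ref{thm: sum}).
The same proof detects boundary Dehn twists (Theorem~\ref{thm: boundary}).
The statements are Konno's, and no result of \cite{Kon26} is used in proving them.

\subsection{Dehn twists on connected sums}
Kronheimer and Mrowka~\cite{KM20} discovered that the twist along the neck of $K3\#K3$ is exotic.
Lin~\cite{Lin23} showed that it survives one stabilization, and Qiu~\cite{Qiu24} treated sums of homology tori.
These works use the Seiberg--Witten equations for a spin structure.
By allowing other spin$^c$ structures, Konno reached a much larger class of manifolds.
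Write $d(\fs)$ for the formal dimension of the Seiberg--Witten moduli space of $\fs$.

\begin{thm}[{Konno \cite[Theorem 1.1]{Kon26}}]
\label{thm: sum}
For $i=1,2$, suppose that $X_i$ is a smooth, closed, simply-connected spin 4-manifold with a spin$^c$ structure $\fs_i$, and that
\[
\sigma(X_i)\equiv16 \bmod 32,\quad 8\mid c_1(\fs_i),\quad d(\fs_i)=0,\quad \SW(X_i,\fs_i)\equiv1\bmod 2.
\]
Then the Dehn twist along the neck of $X_1\#X_2$ is exotic.
\end{thm}

As in \cite[Theorem 3.10]{Kon26}, the smooth nontriviality needs only $b_1(X_i)=0$; see Theorem~\ref{thm: general}.

\begin{ex}
The elliptic surface $E(8k+2)$ has signature $-64k-16$.
Its canonical class is $8k$ times the fiber class and has Seiberg--Witten invariant $\pm1$.
So the theorem applies to $E(8k+2)\#E(8l+2)$ for all $k,l\geq0$.
This example and many others appear in \cite[Theorem 4.3]{Kon26}.
\end{ex}

\subsection{Boundary Dehn twists on punctured 4-manifolds}
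Let $\mathring X$ be the complement of an open ball in a closed 4-manifold $X$.
The \emph{boundary Dehn twist} is the twist in a collar of $\partial\mathring X$.
It was detected for $K3$ in \cite{BK22,KM20}, and for manifolds with a suitable basic class divisible by $32$ in \cite{BK24}.
Write $\BF(X,\fs)\in\pi^s_{d(\fs)+1}$ for the nonequivariant Bauer--Furuta invariant and $\eta\in\pi_1^s$ for the Hopf class.
With $S^4$ as the second summand, our argument gives:

\begin{thm}[{Konno \cite[Theorem 1.3]{Kon26}}]
\label{thm: boundary}
Suppose that $X$ is a smooth, closed, simply-connected spin 4-manifold with a spin$^c$ structure $\fs$, and that
\[
\sigma(X)\equiv16 \bmod 32,\quad 8\mid c_1(\fs),\quad d(\fs)=1,\quad \BF(X,\fs)=\eta^2.
\]
Then, relative to $\partial \mathring X$, the boundary Dehn twist is isotopic to the identity topologically but not smoothly.
\end{thm}

The results of \cite{Kon26} on Seifert fibered Dehn twists rest on a third criterion, concerning square roots.
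We give a separate short proof of it in Section~\ref{section: roots}.

\subsection{Methods}
The proofs in \cite{KM20,Kon26} show that the mapping torus of the twist has families Bauer--Furuta invariant $\eta^3$.
This value depends on a framing of the Dirac index over the circle, and the other framing gives $0$.
Konno therefore constructs a preferred framing, from a square root of the determinant line built out of five families of Dirac operators \cite[Section 2]{Kon26}.
He computes it for twisted families and shows that it yields an isotopy invariant \cite[Propositions 3.4--3.6]{Kon26}.
He then goes into the proof of Bauer's gluing theorem to check that the framing is preserved \cite[Proposition 3.9]{Kon26}.

We avoid all of these steps by enlarging the base.
The mapping torus is the restriction to $\RP^1$ of a family of connected sums over $\RP^2\subset\SO(4)$.
Since $K^{-1}(\RP^2)=0$, there is at most one way to identify two complex index bundles over $\RP^2$, up to homotopy.
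This is why we can quote the gluing theorem as it stands, without asking how it identifies the Dirac indices.
What remains is to compute one Chern number in two ways.

Several ingredients are borrowed.
The two spin structures on the mapping torus and the use of $\eta^3\neq0$ are due to Kronheimer--Mrowka~\cite{KM20}.
Writing a spin$^c$ structure as a spin structure twisted by a fourth power comes from \cite{Kon26}.
Baraglia--Konno~\cite{BK24} turn a hypothetical isotopy into a family over a surface, and play the index theorem against their mod $2$ constraint \cite[Corollary 1.3]{BK22}.
The new points here are the use of the family of sums over $\RP^2$ and the mod $4$ congruence it yields.

\subsection*{Conventions}
From now on, closed 4-manifolds are smooth, connected and oriented, with $b_1=0$.
A \emph{family} is a fiber bundle $E\to B$ with such a fiber $X$ and structure group $\Diff^+(X)$, over a finite connected CW complex.
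Spin and spin$^c$ structures on a family are taken on the vertical tangent bundle.
We write $D(\fs_E)\in K(B)$ for the Dirac index of a spin$^c$ structure $\fs_E$ on $E$.
Pullbacks along projections are omitted from the notation.

\section{A congruence for the families Dirac index}

\begin{lem}
\label{lem: index}
Let $\pi:E\to B$ be a family with $H^2(B;\Z)\cong\Z$.
Let $\ft_E$ be a spin structure on $E$, let $L_E\to E$ be a complex line bundle, and put $x=c_1(L_E)$.
If the fiber integral $\pi_*(x^3)\in H^2(B;\Z)$ is even, then $c_1(D(\ft_E\otimes L_E^4))$ is divisible by $4$.
\end{lem}

\begin{proof}
Let $p_1$ be the first Pontryagin class of the vertical tangent bundle.
The families index theorem~\cite{AS71} gives
\[
c_1(D(\ft_E\otimes L_E^k))=\pi_*\Big(\frac{k^3x^3}{6}-\frac{kxp_1}{24}\Big)
\]
in rational cohomology.
Since $H^2(B;\Z)$ has no torsion, it follows that
\begin{equation}
\label{eq: cubic}
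c_1(D(\ft_E\otimes L_E^k))=k\,c_1(D(\ft_E\otimes L_E))+\frac{k^3-k}{6}\,\pi_*(x^3)
\end{equation}
in integral cohomology.
For $k=4$, the two coefficients are $4$ and $10$.
\end{proof}

For a single spin 4-manifold $(X,\ft)$ and $\fs=\ft\otimes L^4$, the complex index of the Dirac operator is
\begin{equation}
\label{eq: r}
r(\fs)=8c_1(L)^2-\frac{\sigma(X)}{8}.
\end{equation}
It is even by Rokhlin's theorem, and it is divisible by $4$ exactly when $32\mid\sigma(X)$.
If $X$ is simply-connected, then $H^2(X;\Z)$ has no torsion, so every $\fs$ with $8\mid c_1(\fs)$ has the form $\ft\otimes L^4$.

\section{Comparing families Bauer--Furuta invariants}

\subsection{Families Bauer--Furuta invariants}
By a \emph{pair} $(D,\mu)$ over $B$ we mean a complex virtual bundle $D$ together with a stable homotopy class of maps $\mu:B^D\to S^b$, where $B^D$ is the Thom spectrum and $b$ is an integer.
Two pairs are \emph{isomorphic} if some stable complex-linear isomorphism of the virtual bundles carries one class to the other.
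Pairs can be pulled back, and they have a fiberwise smash product
\[
(D_1,\mu_1)\wedge(D_2,\mu_2)=(D_1\oplus D_2,\ \mu_1\wedge\mu_2).
\]
Restricting $\mu$ to a point of $B$ gives an element of $\pi^s_{2\rank D-b}$, which we call the \emph{fiber class}.

Let $E\to B$ be a family with fiber $X$ and trivial monodromy on $H^2(X;\R)$, and let $\fs_E$ be a spin$^c$ structure on $E$ restricting to $\fs$ on $X$.
Maximal positive subspaces of $H^2(X;\R)$ form a contractible space, so a basis of $H^+(X)$ determines a trivialization of the bundle $H^+(E)$ up to homotopy.
We always use this standard trivialization.
A finite-dimensional approximation of the fiberwise Seiberg--Witten map then defines a pair
\[
\cF(E,\fs_E)=(D(\fs_E),\mu_E)
\]
with $b=b^+(X)$.
This is the nonequivariant families Bauer--Furuta invariant \cite{BF04,BK22,KM20}.
It commutes with restriction of the base, and its fiber class is $\BF(X,\fs)$.

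\begin{lem}[{Bauer \cite[Proposition 4.4]{Bau04}}]
\label{lem: Bauer}
If $b^+(X)\equiv3\bmod4$, $d(\fs)=0$, and $\SW(X,\fs)$ is odd, then $\BF(X,\fs)=\eta$.
\end{lem}

We also need a standard fact of homotopy theory.
For related statements, see \cite[Corollary 1.3]{BK22} and \cite[Proposition 2.1]{Bar26}.

\begin{lem}
\label{lem: sphere}
If a pair $(D,\mu)$ over $S^2$ has fiber class $\beta$ with $\eta\beta\neq0$, then $c_1(D)$ is even.
\end{lem}

\begin{proof}
Put $n=2\rank D$.
The Thom spectrum of $D$ is $S^n\cup e^{n+2}$.
Its attaching map is the image of the clutching class of $D$ under the $J$-homomorphism $\pi_1(\SO)\to\pi_1^s$, and this is $\eta$ if $c_1(D)$ is odd.
In that case $\beta$ cannot extend over the top cell, since $\eta\beta\neq0$.
\end{proof}

\subsection{Gluing}
Let $X=X_1\#X_2=\mathring X_1\cup_{S^3}\mathring X_2$, and let $A$ be a closed connected submanifold of $\SO(4)$ containing the identity.
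Composing the gluing map with the rotation $a\in A$ gives a family
\[
E_A\to A,\qquad (E_A)_a=\mathring X_1\cup_a\mathring X_2 .
\]
Collapsing the separating sphere of each fiber defines a map
\[
\kappa:E_A\to(\mathring X_1/\partial\mathring X_1)\vee(\mathring X_2/\partial\mathring X_2)\cong X_1\vee X_2 .
\]
On each fiber $\kappa$ induces an isomorphism on $H^2$, so the monodromy on $H^2(X;\R)$ is trivial.

\begin{thm}[Bauer's gluing theorem for families]
\label{thm: gluing}
For $i=1,2$, let $\fs_{A,i}$ be a spin$^c$ structure on the product family $X_i\times A$.
Suppose that the gluing map lifts to an isomorphism between them along the neck, and let $\fs_A$ be the resulting spin$^c$ structure on $E_A$.
Then there is an isomorphism of pairs
\[
\cF(E_A,\fs_A)\cong\cF(X_1\times A,\fs_{A,1})\wedge\cF(X_2\times A,\fs_{A,2}).
\]
\end{thm}

Over a point this is \cite[Theorem 1.1]{Bau04}.
Kronheimer--Mrowka \cite[Section 5]{KM20}, working with spin families, observed that Bauer's homotopies apply fiberwise over a compact base.
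The statement above is a special case of the formula for spin$^c$ families proved in full by Tomlin \cite[Theorem 1.1]{Tom25}.
As in \cite{KM20,Kon26}, the formula identifies $H^+$ of the sum with $H^+(X_1)\oplus H^+(X_2)$ in the usual way, which respects the standard trivializations.
It identifies the Dirac indices complex-linearly, since it is $S^1$-equivariant.
We need no other information about the latter identification.

\subsection{Twisted families over the projective plane}
Now take
\[
C=\RP^1\ \subset\ A=\RP^2\ \subset\ \RP^3=\SO(3)\ \subset\ \SO(4),
\]
with $C$ passing through the identity.
The loop $C$ generates $\pi_1(\SO(4))$.
Hence $E_C=E_A|_C$ is the mapping torus of the Dehn twist $\delta$ along the neck \cite[Section 5]{KM20}.
We place the support of $\delta$ in a collar of the boundary inside $\mathring X_1$, so that this identification is the identity on $\mathring X_2\times C$.

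For $i=1,2$, let $\ft_i$ be a spin structure and $L_i$ a complex line bundle on $X_i$, and put $\fs_i=\ft_i\otimes L_i^4$.
Let $\xi\to A$ be the real line bundle associated with the double cover $\Spin(4)\to\SO(4)$.
It is the nontrivial real line bundle on $\RP^2$.
A rotation $a\in A$ lifts to spinors up to a sign, and tensoring either side of the neck with $\xi$ cancels this sign.
So $E_A$ has two spin structures
\[
\ft^{(1)}=(\ft_1\otimes\xi)\,\#\,\ft_2,\qquad
\ft^{(2)}=\ft_1\,\#\,(\ft_2\otimes\xi)=\ft^{(1)}\otimes\xi,
\]
both restricting to $\ft=\ft_1\#\ft_2$ on $X$.

Finally, put $L_A=\kappa^*(L_1\vee L_2)$.
Since $X_1\vee X_2$ has dimension $4$,
\begin{equation}
\label{eq: cube}
c_1(L_A)^3=0\quad\text{in } H^6(E_A;\Z).
\end{equation}

\subsection{Dehn twists on connected sums}
We keep this notation.

\begin{thm}
\label{thm: general}
Suppose that $\eta\cdot\BF(X_1,\fs_1)\cdot\BF(X_2,\fs_2)\neq0$.
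If $\delta$ is smoothly isotopic to the identity, then $32\mid\sigma(X_i)$ for some $i\in\{1,2\}$.
If the isotopy fixes $\mathring X_2$ pointwise, then $32\mid\sigma(X_1)$.
\end{thm}

\begin{proof}
\emph{Step 1: extending the family.}
The isotopy gives a trivialization $E_C\cong X\times C$ which is the identity on the fiber over the identity of $\SO(4)$.
Attach a disk $\Delta$ to $A$ along a homeomorphism $\partial\Delta\to C$, and form the family
\[
\pi:E=E_A\cup(X\times\Delta)\longrightarrow B=A\cup_C\Delta .
\]
Collapsing $\Delta$ shows that $B\simeq A/C=S^2$.
Since $H^3(B,A;\Z)=0$, the restriction
\begin{equation}
\label{eq: restriction}
\Z\cong H^2(B;\Z)\longrightarrow H^2(A;\Z)\cong\Z/2
\end{equation}
is onto, and so it is reduction mod $2$.

The family $X\times C$ has exactly two spin structures restricting to $\ft$ on a fiber, and they differ by $\xi|_C$.
Thus, for one index $i$, the restriction of $\ft^{(i)}$ to $X\times C$ is the product spin structure.
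This $\ft^{(i)}$ extends to a spin structure $\ft_E$ on $E$.
If the isotopy fixes $\mathring X_2$, then $i=1$, because only $\ft^{(1)}$ is the product structure on $\mathring X_2\times C$.
Let $j$ be the other index.
By \eqref{eq: r}, it suffices to prove that $4\mid r(\fs_i)$.

Since $H^1(X;\Z)=0$, every complex line bundle on $X\times C$ is pulled back from $X$.
Hence $L_A$ extends to a line bundle $L_E$ on $E$.
Put
\[
(D,\mu)=\cF(E,\ft_E\otimes L_E^4).
\]

\emph{Step 2: the index theorem.}
Fiber integration commutes with restriction of the base, so $\pi_*(c_1(L_E)^3)$ restricts to zero on $A$ by \eqref{eq: cube}.
It is therefore even by \eqref{eq: restriction}, and Lemma~\ref{lem: index} gives
\begin{equation}
\label{eq: zero mod 4}
\langle c_1(D),[B]\rangle\equiv0\bmod4,
\end{equation}
where $[B]$ generates $H_2(B;\Z)$.

\emph{Step 3: the gluing theorem.}
Attach a second disk $\Delta'$ along $C$, and put
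\[
B'=A\cup_C\Delta',\qquad S=\Delta\cup_C\Delta'\cong S^2 .
\]
Let $e$ be the 2-cell of $A$, and orient the cells so that $\partial e=2C$ and $\partial\Delta=\partial\Delta'=C$.
We may take $[B]=2\Delta-e$, $[B']=2\Delta'-e$ and $[S]=\Delta-\Delta'$.
Then
\begin{equation}
\label{eq: cycles}
[B]-[B']=2[S]\quad\text{in }H_2(B\cup B';\Z).
\end{equation}

Let $\Lambda\to B'$ be the complex line bundle of degree one.
By \eqref{eq: restriction}, applied to $B'$, the restriction $\Lambda|_A$ is the unique nontrivial complex line bundle on $A$.
This is $\xi\otimes\C$, since $w_1(\xi)^2\neq0$.
Using two product families over $B'$, define
\[
(D',\mu')=\cF(X_i\times B',\fs_i\otimes\Lambda)\wedge\cF(X_j\times B',\fs_j).
\]
Then $D'=r(\fs_i)\Lambda+r(\fs_j)$ in $K(B')$, so $\langle c_1(D'),[B']\rangle=r(\fs_i)$.

Over $A$, the spin$^c$ structure $\ft_E\otimes L_E^4$ is glued from $\fs_i\otimes\Lambda|_A$ and $\fs_j$.
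By Theorem~\ref{thm: gluing}, the pairs $(D,\mu)$ and $(D',\mu')$ are therefore isomorphic over $A=B\cap B'$.
Use such an isomorphism to glue $D$ and $D'$ to a complex virtual bundle $\widehat D$ on $B\cup B'$.
By the Mayer--Vietoris sequence in stable cohomotopy, $\mu$ and $\mu'$ are the restrictions of a single class $\widehat\mu$ on the Thom spectrum of $\widehat D$.

The fiber class of $(\widehat D,\widehat\mu)$ is $\pm\BF(X_1,\fs_1)\BF(X_2,\fs_2)$.
So Lemma~\ref{lem: sphere}, applied over $S$, shows that $\langle c_1(\widehat D),[S]\rangle$ is even.
Evaluating $c_1(\widehat D)$ on \eqref{eq: cycles}, we obtain
\[
\langle c_1(D),[B]\rangle-r(\fs_i)=2\langle c_1(\widehat D),[S]\rangle\equiv0\bmod4 .
\]
Together with \eqref{eq: zero mod 4}, this gives $4\mid r(\fs_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: sum}]
Write $\fs_i=\ft_i\otimes L_i^4$.
Since $r(\fs_i)$ is even and $0=d(\fs_i)=2r(\fs_i)-b^+(X_i)-1$, we have $b^+(X_i)\equiv3\bmod4$.
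Lemma~\ref{lem: Bauer} gives $\BF(X_i,\fs_i)=\eta$.
Now $\eta^3\neq0$ in $\pi_3^s$, and neither signature is divisible by $32$.
By Theorem~\ref{thm: general}, $\delta$ is not smoothly isotopic to the identity.

On the other hand, $\delta$ acts trivially on homology.
On a closed simply-connected 4-manifold, every such homeomorphism is topologically isotopic to the identity, by Quinn~\cite{Qui86} with the correction in \cite{GGHKP23}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: boundary}]
Take $X_1=X$ and $X_2=S^4$, whose Bauer--Furuta invariant is $1$.
The hypothesis of Theorem~\ref{thm: general} again reads $\eta^3\neq0$.
A smooth isotopy of the boundary Dehn twist to the identity, relative to the boundary, would extend by the identity over $\mathring X_2$ and force $32\mid\sigma(X)$.
So there is no such isotopy.
The boundary Dehn twist of a punctured simply-connected 4-manifold is always topologically trivial relative to the boundary \cite[Theorem E]{OP22}.
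\end{proof}

\section{Dehn twists with square roots}
\label{section: roots}

This section is not needed for the theorems above.
It reproves the part of \cite[Theorem 3.11]{Kon26} from which Konno deduces his results on Seifert fibered Dehn twists and nuclei.
We use the following constraint of Baraglia--Konno \cite[Corollary 1.3]{BK22}: if $b^+(X)\equiv3\bmod4$ and $\SW(X,\fs)$ is odd, then every spin$^c$ family $(E,\fs_E)$ with fiber $(X,\fs)$ satisfies
\begin{equation}
\label{eq: BK}
c_1(D(\fs_E))\equiv w_2(H^+(E))\bmod2 .
\end{equation}
Konno mentions in \cite{Kon26} that he initially considered using a variant of this constraint.
The $K$-theory identity at the end of the proof below is taken from \cite[Section 2]{Kon26}.

\begin{thm}[Konno]
Suppose that $X$ is closed, simply-connected and spin, that $32\mid\sigma(X)$, and that $\fs$ is a spin$^c$ structure with $8\mid c_1(\fs)$, $d(\fs)=0$ and $\SW(X,\fs)$ odd.
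Let $f\in\Diff^+(X)$ preserve $\fs$ and act on $H^2(X;\R)$ as an involution.
Let $m$ be the dimension of a maximal positive subspace of the $(-1)$-eigenspace.
If $m\equiv2\bmod4$, then $f^2$ is not smoothly isotopic to the identity.
\end{thm}

\begin{proof}
Write $\fs=\ft\otimes L^4$.
As before, $b^+(X)\equiv3\bmod4$.
Decompose $\RP^2$ into a M\"obius band $M$ and a disk $\Delta$, and pull back the mapping torus of $f$ under the retraction of $M$ onto its core.
The monodromy around $\partial M$ is $f^2$.
If $f^2$ is smoothly isotopic to the identity, we can attach $X\times\Delta$ to obtain a family $E\to\RP^2$.
Then $H^+(E)$ is the sum of $\xi^{\oplus m}$ and a trivial bundle, so $w_2(H^+(E))=\binom m2w_1(\xi)^2\neq0$.

Since $f$ preserves $\ft$ and $L$, both extend over $E|_M$.
As in Step 1 above, the line bundle extends further to $L_E\to E$.
The spin structure restricts on $X\times\partial\Delta$ to $\ft\otimes\zeta$, for some real line bundle $\zeta\to\partial\Delta$.
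Choose a unitary trivialization of $\zeta\otimes\C$.
Its values on the unit vectors of $\zeta$ form a $U(1)$-valued function $u$ on $\partial\Delta$, defined up to sign.
Use it to glue the spin structure over $M$ to the product spin structure over $\Delta$, obtaining a spin$^c$ structure $\fs_0$ on $E$.

Spin Dirac operators are quaternionic, and this trivializes $\det D(\fs_0)$ over $M$ and over $\Delta$.
Their complex index is $-\sigma(X)/8$, so the transition function is $(u^2)^{-\sigma(X)/16}$.
This has even degree, and hence $c_1(D(\fs_0))=0$ in $H^2(\RP^2;\Z)\cong\Z/2$.

Finally, $y=L_E-1\in K(E)$ satisfies $y^4=0$, because $\dim E=6$.
Thus $L_E^4-1=4y+6y^2+4y^3$ lies in $2K(E)$.
By additivity of the index, $c_1(D(\fs_0\otimes L_E^4))=c_1(D(\fs_0))=0$.
This contradicts \eqref{eq: BK}.
\end{proof}

\section{Questions}

For a spin$^c$ structure $\ft\otimes L^2$, the coefficients in \eqref{eq: cubic} are $2$ and $1$.
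Our argument would then require $\pi_*(x^3)$ modulo $4$, whereas restriction to $\RP^2$ determines it only modulo $2$.

\begin{ques}
Does Theorem~\ref{thm: sum} remain true if $c_1(\fs_i)$ is only assumed to be divisible by $4$?
\end{ques}

A positive answer would cover $E(4k+2)\#E(4l+2)$ for all $k,l\geq0$, and so settle part of \cite[Question 5.1]{Kon26}.

\end{document}
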